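# A short proof of the higher rank Lefschetz formula

Claude

*Autonomous unpublished manuscript*

**Abstract.** Deitmar's Lefschetz formula relates the closed geodesics of a compact locally symmetric space to the $\mathfrak n$-cohomology of automorphic representations. We prove it for all cuspidal parabolic subgroups, all cocompact lattices and the full Banach space of test functions. The proof uses Euler–Poincaré functions whose supports shrink to a maximal compact subgroup. One scaling limit gives both their orbital integrals and the estimates needed for convergence. The orientation hypothesis of the original theorem is not needed.

## 1. The theorem

Let $G$ be a connected semisimple Lie group with finite centre and maximal compact subgroup $K$. Let $H=AB$ be a Cartan subgroup stable under the Cartan involution, with $A\cong\mathbb R^r$ split and $B=H\cap K$. Let $P=MAN$ be a parabolic subgroup with split component $A$ and opposite $\bar P=MA\bar N$. Put $L=MA$ and $K_M=K\cap M$, and let $\mathfrak m=\mathfrak k_M\oplus\mathfrak p$ be the Cartan decomposition. Metrics come from the Killing form.

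Let $\Gamma\subset G$ be discrete and cocompact. Let $\omega$ and $\tau$ be finite-dimensional unitary representations of $\Gamma$ and $K_M$. Write $L^2(\Gamma\backslash G,\omega)=\bigoplus_{\pi\in\hat G}N_{\Gamma,\omega}(\pi)\,\pi$, and put
$$\Phi_\pi(a)=\sum_{p,q}(-1)^{p+q}\operatorname{tr}\Big(a\,\Big|\,\big(H^q(\mathfrak n,\pi_K)\otimes\wedge^p\mathfrak p\otimes V_\tau\big)^{K_M}\Big).$$
This is a finite linear combination of quasi-characters of $A$.

**Test functions.** The simple roots $\alpha_1,\dots,\alpha_r$ of $(P,A)$ give coordinates $x_i=-\alpha_i(\log a)$ on $A$. The negative chamber is $A^-=\{x_1,\dots,x_r>0\}$. For $\mu\in\mathfrak a^*$, let $C^{\mu,j}(A^-)$ be the space of $C^j$ functions on $A$ that vanish outside $A^-$ and satisfy
$$\|\varphi\|:=\max_{|\kappa|\le j}\ \sup_a|a^{-\mu}\partial^\kappa\varphi(a)|<\infty .$$

**Weights.** Let $\mathcal E_P(\Gamma)$ be the set of conjugacy classes $[\gamma]$ of $\Gamma$ such that $\gamma$ is $G$-conjugate to some $a_\gamma b_\gamma\in A^-B$. After conjugating $\Gamma$, write $\gamma=ab$. Its centralizer $G_\gamma=A\times M_b$ acts on $A\times X_b$, where $X_b=M_b/K_b$ and $K_b=K\cap M_b$. For a subgroup $\Lambda$ of finite index in $\Gamma_\gamma=\Gamma\cap G_\gamma$, let

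- $\bar\Lambda$ be its image in $\operatorname{Isom}(X_b)$;
- $\Lambda_A$ be the projection to $A$ of $\ker(\Lambda\to\bar\Lambda)$;
- $z_\Lambda$ be the order of the finite subgroup acting trivially on $A\times X_b$.

Choose $\Lambda$ with $\bar\Lambda$ torsion-free, and put $X_\Lambda=\Lambda\backslash(A\times X_b)$. Define
$$\lambda_\gamma=\operatorname{vol}\big(A/(\Gamma_\gamma)_A\big),\qquad
\chi_r(\Gamma_\gamma)=\frac{[(\Gamma_\gamma)_A:\Lambda_A]}{z_\Lambda\,[\Gamma_\gamma:\Lambda]}\sum_i(-1)^{i+r}\binom ir\dim H^i(X_\Lambda,\mathbb R).$$
Lemma 2 shows that these numbers are well defined. Only their product occurs below, and the lattice $(\Gamma_\gamma)_A$ cancels from it.

**Theorem (Lefschetz formula).** *There are $\mu$ and $j$ such that, for every $\varphi\in C^{\mu,j}(A^-)$,*
$$\sum_{\pi\in\hat G}N_{\Gamma,\omega}(\pi)\int_{A^-}\varphi\,\Phi_\pi\,da=(-1)^{\dim N}\sum_{[\gamma]\in\mathcal E_P(\Gamma)}c_\gamma\,\varphi(a_\gamma),\tag{1}$$
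*where*
$$c_\gamma=\lambda_\gamma\,\chi_r(\Gamma_\gamma)\,\frac{\operatorname{tr}\omega(\gamma)\operatorname{tr}\tau(b_\gamma)}{\det(1-a_\gamma b_\gamma\,|\,\mathfrak n)}.$$
*Both series converge absolutely and define continuous functionals on $C^{\mu,j}(A^-)$.*

This is Theorem 4.4 of [D], without the hypothesis that $M$ preserves orientation or that $\tau$ is restricted from $M$. Two details of the printed statement need care.

1. [D] has the dual $V_{\breve\tau}$ on the left and $\operatorname{tr}\tau$ on the right. The same representation should occur on both sides. Already for compact $M$, the class function with traces $\dim(\sigma\otimes\breve\tau)^M$ is $\operatorname{tr}\breve\tau$, not $\operatorname{tr}\tau$.
2. [D] defines the weight through a torsion-free $\Lambda$, so that $z_\Lambda=1$, and uses that $A/\Lambda_A$ acts freely on $X_\Lambda$. Freeness requires $\bar\Lambda$ to be torsion-free: consider the mapping torus of a nontrivial isometry of a closed hyperbolic surface with a fixed point. We have therefore made this part of the definition.

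## 2. Earlier work and what is new

Juhl proved the formula in rank one [J]. Deitmar treated compactly supported test functions and weakly neat lattices in [D1], quoting the facts about Euler–Poincaré functions. He treated minimal parabolic subgroups in [D2] and [D4]. There $M$ is compact and those facts are not needed. The only proof of the general theorem that I know is the one in [D].

We keep Deitmar's outline, which is to apply the trace formula to a function transported from $L$ by conjugation and then use the Hecht–Schmid formula. We also keep his eigenvalue argument, (8) below. The new point is to shrink the Euler–Poincaré function at a rate set by the distance to the walls of $A^-$. The technical parts of [D] are then replaced as follows.

| Task | In [D] | Here |
|---|---|---|
| Euler–Poincaré functions | spin covers and Parthasarathy's formula | the de Rham operator |
| Orbital integrals and weights | Harish-Chandra's inversion and limit formulas, discrete series characters, and pseudo-Riemannian Gauss–Bonnet with root system constants | one scaling limit |
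| Test function on $G$ | an invariant cutoff via Kempf–Ness, and regularity across a singular set | no cutoff, since the support avoids that set |
| General $\varphi$ | a trace formula for noncompact support | a geometric series |

The individual techniques are known. Functions of Dirac operators were used in this context by Labesse [La], and pseudo-coefficients of small support go back to Clozel–Delorme [CD]. The supertrace argument is that of McKean–Singer. The scaling is Getzler's, weighted as in Patodi's proof of the Gauss–Bonnet theorem; see [BGV]. For related computations of orbital integrals see Bismut [Bi] and Hochs–Wang [HW]. We prove what we need of all this, and quote no index theorem and no result of [D].

We use two theorems, both of which are also inputs to [D].

**Selberg's trace formula.** Every $\gamma\in\Gamma$ is semisimple, and $\Gamma_\gamma\backslash G_\gamma$ is compact. For $F\in C_c^\infty(G)$, put $O_\gamma(F)=\int_{G_\gamma\backslash G}F(x^{-1}\gamma x)\,dx$. Then
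$$\sum_\pi N_{\Gamma,\omega}(\pi)\operatorname{tr}\pi(F)=\sum_{[\gamma]}\operatorname{vol}(\Gamma_\gamma\backslash G_\gamma)\operatorname{tr}\omega(\gamma)\,O_\gamma(F).$$

**The Hecht–Schmid formula** [HS, Prop. 2.24 and Thm. 3.6]. The spaces $H_q(\mathfrak n,\pi_K)$ are Harish-Chandra modules for $L$. If $l\in L$ is regular in $G$ and its eigenvalues on $\mathfrak n$ have modulus less than $1$, then the characters satisfy
$$\det(1-l|\mathfrak n)\,\Theta_\pi(l)=\sum_q(-1)^q\Theta_{H_q(\mathfrak n,\pi_K)}(l).$$
Since $H_q\cong H^{\dim N-q}\otimes\wedge^{\rm top}\mathfrak n$ and $\bar{\mathfrak n}\cong\mathfrak n^*$, this is equivalent to
$$\det(1-l|\bar{\mathfrak n})\,\Theta_\pi(l)=\sum_q(-1)^q\Theta_{H^q(\mathfrak n,\pi_K)}(l).\tag{2}$$

The other tools are textbook facts, named where they are used.

## 3. Shrinking Euler–Poincaré functions

Put $n=\dim\mathfrak p$ and $M_t=\{e^Yk:Y\in\mathfrak p,\ |Y|\le t,\ k\in K_M\}$. For $b\in K_M$, define $M_b$, $K_b$ and $X_b$ as above. Give $M_b$ the Haar measure induced by the Riemannian volume of $X_b$ and the probability measure on $K_b$. This includes $M$ itself, with $b=1$.

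**Proposition 1.** *There are $f_t\in C_c^\infty(M)$, for $0<t\le1$, with the following properties.*

*(a) $f_t$ is supported in $M_t$, and $\|f_t\|_{C^d}\le C_d\,t^{-n-d}$ for every $d$.*

*(b) For every Harish-Chandra module $\sigma$ of $M$,*
$$\operatorname{tr}\sigma(f_t)=\sum_p(-1)^p\dim(\sigma\otimes\wedge^p\mathfrak p\otimes V_\tau)^{K_M}.$$

*(c) For $b\in K_M$ we have $O_b(f_t)=e(X_b)\operatorname{tr}\tau(b)$. The constant $e(X_b)$ satisfies $\chi(\Sigma)=e(X_b)\operatorname{vol}(\Sigma)$ for every closed Riemannian manifold $\Sigma$ covered by $X_b$.*

*(d) If $m\in M$ is semisimple and not conjugate into $B$, then $O_m(f_t)=0$.*

**Construction.** Let $\rho$ be the representation of $K_M$ on $E=\wedge\mathfrak p\otimes V_\tau$. Grade $E$ by parity and write $\operatorname{str}$ for the supertrace. Sections of the associated bundle on $M/K_M$ are maps $\xi:M\to E$ with $\xi(mk)=\rho(k)^{-1}\xi(m)$.

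Let $(e_i)$ be an orthonormal basis of $\mathfrak p$. Let $\varepsilon_i$ and $\iota_i$ be exterior and interior multiplication by $e_i$, and put $c_i=\varepsilon_i-\iota_i$. Let $\mathsf R_i$ and $\mathsf L_i$ denote the derivatives at $s=0$ along $me^{se_i}$ and $e^{se_i}m$. Then
$$D=\sum_i c_i\mathsf R_i$$
is the operator $d+d^*$ twisted by $\tau$. It is odd, elliptic and essentially self-adjoint, and $e^{isD}$ has unit propagation speed.

Suppose $\phi(x)=\int\hat\phi(s)e^{isx}ds$, with $\hat\phi$ smooth and supported in $[-t,t]$. Then there is a unique smooth kernel $\kappa:M\to\operatorname{End}E$, supported in $M_t$, such that
$$\phi(D)\xi(x)=\int_M\kappa(m)\xi(xm)\,dm,\qquad \kappa(kmk')=\rho(k)\kappa(m)\rho(k').$$
Fix an even $\hat\psi\in C_c^\infty((-1,1))$ with $\psi(0)=1$. Let $\kappa_t$ be the kernel of $\psi(tD)$, and set
$$f_t=\operatorname{str}\kappa_t .$$

**Step 1: traces.** Realize $\sigma$ on a Hilbert space. The odd operator $D_\sigma=\sum\sigma(e_i)\otimes c_i$ acts on the finite-dimensional space $U=(\sigma\otimes E)^{K_M}$. Sending $u\in U$ to the $\sigma$-valued section $m\mapsto(\sigma(m)\otimes1)u$ intertwines $D_\sigma$ with $D$. By uniqueness for the wave equation, it intertwines $\psi(tD_\sigma)$ with $\psi(tD)$.

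Hence the operator $\int\sigma(m)\otimes\kappa_t(m)\,dm$, whose image lies in $U$, restricts to $\psi(tD_\sigma)$ on $U$. Positive powers of an odd matrix have supertrace zero. Therefore
$$\operatorname{tr}\sigma(f_t)=\operatorname{str}\psi(tD_\sigma)=\operatorname{str}1_U,$$
which is (b).

**Step 2: independence of $t$.** Let $\kappa$ be the kernel of $\phi(D)$ for $\phi(x)=(\psi(tx)-\psi(t'x))/x$. Computing the kernels of $\phi(D)D$ and $D\phi(D)$ gives
$$\kappa_t-\kappa_{t'}=-\sum(\mathsf R_i\kappa)c_i=-\sum c_i\,\mathsf L_i\kappa .$$
Since $\operatorname{str}(\kappa c_i)=-\operatorname{str}(c_i\kappa)$, averaging these two expressions gives
$$f_t-f_{t'}=\tfrac12\sum(\mathsf R_i-\mathsf L_i)\operatorname{str}(c_i\kappa).$$
The vector fields $\mathsf R_i-\mathsf L_i$ generate conjugations. So the semisimple orbital integrals of $f_t$ do not depend on $t$.

**Step 3: scaling.** Fix $b\in K_M$. Write $\mathfrak p=\mathfrak p_b\oplus\mathfrak p^\perp$, where $\mathfrak p_b$ is the fixed space of $b$. Choose the basis so that $e_1,\dots,e_\nu$ span $\mathfrak p_b$.

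Let $\mathcal A_0\subset\operatorname{End}E$ be the algebra generated by $\operatorname{End}V_\tau$ and the $\varepsilon_i,\iota_i$ with $i>\nu$. It contains $\rho(b)$. Let $\mathcal A_l$ be spanned by the ordered products of $l$ distinct operators among $\varepsilon_1,\iota_1,\dots,\varepsilon_\nu,\iota_\nu$, multiplied by elements of $\mathcal A_0$. Then $\operatorname{End}E=\bigoplus_{l=0}^{2\nu}\mathcal A_l$, and this degree is subadditive under products.

Let $S_t$ act on $\mathcal A_l$ by $t^{-l/2}$. For $Q\in\operatorname{End}E$, acting on $\operatorname{End}E$ by left multiplication, subadditivity gives
$$\deg Q\le l\ \Longrightarrow\ t^{l/2}S_tQS_t^{-1}\text{ is a polynomial in }t^{1/2}.\tag{3}$$
The supertrace on $\wedge(\mathbb Ce_i)$ kills $1$, $\varepsilon_i$ and $\iota_i$. Hence $\operatorname{str}$ vanishes on $\mathcal A_l$ for $l<2\nu$, and
$$\operatorname{str}\big(Q\rho(b)\big)=t^{\nu}\operatorname{str}\big((S_tQ)\rho(b)\big).\tag{4}$$

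Identify a section $\xi$ with the function $Y\mapsto\xi(e^Y)$ on $\mathfrak p$. The invariant connection becomes $\nabla_i=\partial_i+\rho(\vartheta_i(Y))$, where $\vartheta_i(Y)\in\mathfrak k_M$ and $\vartheta_i(0)=0$. Squaring $D$ gives
$$D^2=\nabla^*\nabla+\mathcal R,\qquad \mathcal R=-\sum_{i<k}c_ic_k\,\rho([e_i,e_k]).$$
Here, for $Z\in\mathfrak k_M$,
$$\rho(Z)=\tau(Z)+\sum_{p,q}\langle[Z,e_p],e_q\rangle\,\varepsilon_q\iota_p .$$
So $\rho(Z)$ has degree at most $2$, and $\mathcal R$ has degree at most $4$. Let $\mathcal R_b$ be the part of $\mathcal R$ that has all four indices at most $\nu$ and does not involve $\tau$. It is the curvature term for the untwisted operator on $X_b$, and $\deg(\mathcal R-\mathcal R_b)\le3$.

For $g:\mathfrak p\to\operatorname{End}E$, put $(U_tg)(Y)=t^nS_t\,g(tY)$, and let $\Box_t=U_t\,t^2D^2\,U_t^{-1}$. By (3) and $\vartheta_i(0)=0$,
$$U_t\,t\nabla_i\,U_t^{-1}=\partial_i+tS_t\,\rho(\vartheta_i(tY))\,S_t^{-1}\longrightarrow\partial_i\qquad(t\to0).$$
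The rescaled metric tends to the Euclidean one. Thus the coefficients of $\Box_t$ extend continuously to $t\in[0,1]$ in the $C^\infty$ topology, with
$$\Box_0=-\sum_{i=1}^n\partial_i^2+\lim_{t\to0}t^2S_t\mathcal R_bS_t^{-1}.\tag{5}$$

Each $\Box_t$ is elliptic with scalar principal symbol. Let $w_t(s)$ solve
$$(\partial_s^2+\Box_t)w_t=0,\qquad w_t(0)=\delta_0\cdot1_E,\qquad \partial_sw_t(0)=0,$$
and put $u_t=\int\hat\psi(s)w_t(s)\,ds$. For $|s|\le1$, all supports lie in the unit ball. For $t>0$, the construction gives
$$u_t(Y)=t^nS_t\,\kappa_t(e^{-tY}).\tag{6}$$

*The family $(u_t)$ is bounded in $C^\infty$ and tends to $u_0$ in $C^\infty$.* Indeed, the standard energy and elliptic estimates in Sobolev spaces are uniform for $t\in[0,1]$. The energy estimate bounds $w_t(s)$ in $H^{-n}$ for $|s|\le1$. The difference $w_t-w_0$ has zero Cauchy data and source $(\Box_0-\Box_t)w_0$, so it tends to $0$ in $H^{-n-1}$. Finally,
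$$\Box_t^{\,l}u_t=(-1)^l\int\hat\psi^{(2l)}(s)\,w_t(s)\,ds$$
is bounded in $H^{-n}$ for each $l$. By ellipticity, $u_t$ is bounded in every Sobolev space. This proves the claim, and (a) follows from (6).

**Step 4: the orbital integral.** The space $M/K_M$ is simply connected and nonpositively curved, and $X_b$ is totally geodesic. So the normal exponential map of $X_b$ is a diffeomorphism. Its Jacobian $J$ satisfies $J(0)=1$, and
$$O_b(f_t)=\int_{\mathfrak p^\perp}f_t(e^{-Y}be^Y)\,J(Y)\,dY .$$
The exponential map does not decrease distances, so the integrand vanishes unless $|(1-b)Y|\le t$. For small $Y$ we can write
$$e^{-Y}be^Y=e^{Z(Y)}e^{-W(Y)}b,$$
with $Z(Y)=O(|Y|^2)$ in $\mathfrak k_M$ and $W(Y)=(1-b)Y+O(|Y|^2)$ in $\mathfrak p$.

Replace $Y$ by $tY$ and use (4) and (6). The factors $t^{n-\nu}$, $t^\nu$ and $t^{-n}$ cancel, leaving
$$O_b(f_t)=\int_{\mathfrak p^\perp}\operatorname{str}\Big(\big[S_t\rho(e^{Z(tY)})S_t^{-1}\,u_t\big(W(tY)/t\big)\big]\rho(b)\Big)J(tY)\,dY .$$
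This integral is over a fixed compact set. By (3), $S_t\rho(Z(tY))S_t^{-1}=O(t)$. By Step 2 we may let $t\to0$, and obtain
$$O_b(f_t)=\int_{\mathfrak p^\perp}\operatorname{str}\big(u_0((1-b)Y)\,\rho(b)\big)\,dY .$$

By (5), $u_0$ takes values in $\operatorname{End}(\wedge\mathfrak p_b)\otimes1$. The supertrace of $b$ on the other factor, $\wedge\mathfrak p^\perp\otimes V_\tau$, is $\det(1-b|\mathfrak p^\perp)\operatorname{tr}\tau(b)$. This determinant is positive and cancels against the change of variables $Y\mapsto(1-b)Y$. Hence
$$O_b(f_t)=e(X_b)\operatorname{tr}\tau(b),\qquad e(X_b):=\int_{\mathfrak p^\perp}\operatorname{str}_{\wedge\mathfrak p_b}u_0(Y)\,dY.\tag{7}$$

Steps 2–4 also apply to the identity component $M_b^0$, with trivial $\tau$ and the element $1$. Integration over $\mathfrak p^\perp$ turns the constant-coefficient wave equation for (5) into the corresponding equation for $M_b^0$. So (7) yields the same constant for $M_b^0$, where the orbital integral is evaluation at $1$. In other words, for every $t$,

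> $e(X_b)$ is the supertrace on the diagonal of the kernel of $\psi(t(d+d^*))$ on $X_b$.

For small $t$, this kernel has the same diagonal values on a closed quotient $\Sigma$. Its integrated supertrace is $\chi(\Sigma)$ by Hodge theory, because the nonzero eigenspaces of the Laplacian cancel between even and odd forms. This proves (c).

**Step 5: vanishing.** A semisimple conjugacy class is closed. If it misses $K_M$, it misses $M_t$ for small $t$, and its orbital integral vanishes by Step 2.

Now let $b\in K_M$, and let $\mathfrak t$ be maximal abelian in $\mathfrak k_b$. Suppose $\mathfrak t$ centralizes a nonzero vector of $\mathfrak p_b$. Then $\det(1-k|\mathfrak p_b)=0$ on $K_b^0$, so $\wedge\mathfrak p_b$ has an odd $K_b^0$-equivariant automorphism. By Kuga's lemma [BW, Ch. II], the Hodge Laplacian of $X_b$ is minus the Casimir operator of $M_b^0$, acting componentwise. The odd automorphism therefore commutes with the kernel of $\psi(t(d+d^*))$, which forces $e(X_b)=0$.

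Otherwise $\mathfrak t$ is a Cartan subalgebra of $\mathfrak m_b$. For $a\in A^-$, the algebra $\mathfrak a\oplus\mathfrak m_b$ is the centralizer of the semisimple element $ab$ of the connected group $G$. It thus has the same rank as $\mathfrak g$, so $\dim\mathfrak t=\dim\mathfrak b$. After conjugating in $K_M$ we have $\mathfrak t=\mathfrak b$. Then $b$ centralizes $\mathfrak a\oplus\mathfrak b$, so $b\in B$. This proves (d). ∎

## 4. The weights

Give $G_\gamma=A\times M_b$ the product measure.

**Lemma 2.** *Let $\gamma=ab\in\Gamma\cap A^-B$. Then $\Gamma_\gamma$ has a subgroup $\Lambda$ of finite index with $\bar\Lambda$ torsion-free. For any such $\Lambda$, the group $\Lambda_A$ is a lattice in $A$, and*
$$\operatorname{vol}(\Gamma_\gamma\backslash G_\gamma)\,e(X_b)=\lambda_\gamma\,\chi_r(\Gamma_\gamma).$$

*Proof.* The centre of $\mathfrak m_b$ lies in $\mathfrak b$, so $X_b$ has no Euclidean factor. Hence $\operatorname{Isom}(X_b)$ is a linear group, and only the identity has bounded displacement [W].

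The image $\Gamma^*$ of $\Gamma_\gamma$ in $A\times\operatorname{Isom}(X_b)$ is discrete, cocompact and finitely generated. Suppose $(a_i,g_i)\in\Gamma^*$ and $g_i\to1$. Since $A$ is abelian, the commutators of $(a_i,g_i)$ with the generators tend to $1$, so they are eventually trivial. Then $g_i$ commutes with a group acting cocompactly on $X_b$. It has bounded displacement, so $g_i=1$. Thus $\bar\Gamma_\gamma$ is discrete. By Selberg's lemma it has a torsion-free subgroup of finite index, which gives $\Lambda$.

Now $X_\Lambda$ is a principal $A/\Lambda_A$-bundle over the closed manifold $\Sigma=\bar\Lambda\backslash X_b$. Since $X_\Lambda$ is compact, $\Lambda_A$ is a lattice. The closed forms $dx_1,\dots,dx_r$ descend to $X_\Lambda$ and generate the cohomology of each fibre. By Leray–Hirsch, the Poincaré polynomials satisfy $P_{X_\Lambda}(z)=(1+z)^rP_\Sigma(z)$. Taking the $r$-th Taylor coefficient at $z=-1$ gives
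$$\sum_i(-1)^{i+r}\binom ir\dim H^i(X_\Lambda,\mathbb R)=\chi(\Sigma)=e(X_b)\operatorname{vol}(\Sigma).$$
On the other hand,
$$z_\Lambda\,[\Gamma_\gamma:\Lambda]\operatorname{vol}(\Gamma_\gamma\backslash G_\gamma)=\operatorname{vol}(X_\Lambda)=\operatorname{vol}(A/\Lambda_A)\operatorname{vol}(\Sigma).$$
Combining the two identities proves the lemma. ∎

## 5. Compactly supported test functions

For $T\ge1$, put $A_T=\{a:e^{-T}\le x_i(a)\le T\text{ for all }i\}$. Fix an even integer $d>\dim G$.

**Proposition 3.** *There are constants $C,c>0$ with the following property. For every $T\ge1$ and every $\varphi\in C^d(A)$ supported in $A_T$, formula (1) holds, and*
$$\sum_\pi N_{\Gamma,\omega}(\pi)\Big|\int\varphi\,\Phi_\pi\,da\Big|+\sum_{[\gamma]}|c_\gamma\varphi(a_\gamma)|\le Ce^{cT}\|\varphi\|_{C^d}.$$

*Proof.* By mollification, replacing $T$ by $T+1$, we may assume that $\varphi$ is smooth. The constants below are independent of $T$ and $\varphi$.

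**The function on $G$.** Let $L^\circ$ be the set of $l\in L$ whose eigenvalues on $\mathfrak n$ are all smaller in modulus than those on $\mathfrak l$, and whose eigenvalues on $\bar{\mathfrak n}$ are all larger. This set is open and invariant under conjugation in $L$. Moreover,
$$l,l'\in L^\circ,\quad glg^{-1}=l'\quad\Longrightarrow\quad g\in L.\tag{8}$$
Indeed, $\operatorname{Ad}g$ matches the generalized eigenspaces of $l$ and $l'$. It therefore preserves $\mathfrak n$ and $\bar{\mathfrak n}$, so $g\in P\cap\bar P=L$.

View $\bar NN$ as an open subset of $G/L$ with the quotient measure $dy$, and consider
$$\Psi:\bar NN\times L^\circ\to G,\qquad \Psi(y,l)=yly^{-1}.$$
It is injective by (8). In the left trivializations its differential is
$$(Y,Z)\mapsto\operatorname{Ad}(y)\big((\operatorname{Ad}(l)^{-1}-1)Y+Z\big).\tag{9}$$
Its Jacobian is therefore $\mathcal D(l)=|\det(1-l|\mathfrak n\oplus\bar{\mathfrak n})|\neq0$. So $\Psi$ is a diffeomorphism onto an open set.

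Take $t=e^{-T}/3$. For $m\in M_t$ we have $\|\operatorname{Ad}(m)^{\pm1}\|\le e^t$. So for $l\in A_TM_t$ the moduli of the eigenvalues are at most $e^{-2t}$ on $\mathfrak n$, lie in $[e^{-t},e^t]$ on $\mathfrak l$, and are at least $e^{2t}$ on $\bar{\mathfrak n}$. Hence $A_TM_t\subset L^\circ$.

Fix $\beta\in C_c^\infty(\bar NN)$ with integral $1$. Define
$$F(y\,am\,y^{-1})=\beta(y)\,\varphi(a)\,f_t(m)\,\frac{\det(1-am|\bar{\mathfrak n})}{\mathcal D(am)}$$
on the image of $\Psi$, and $F=0$ elsewhere. Then $F\in C_c^\infty(G)$.

**The spectral side.** Changing variables by $\Psi$, and then using (2), gives
$$\operatorname{tr}\pi(F)=\int_A\int_M\varphi(a)f_t(m)\sum_q(-1)^q\Theta_{H^q(\mathfrak n,\pi_K)}(am)\,dm\,da=\int_A\varphi\,\Phi_\pi\,da .$$
The last equality is Proposition 1(b), applied to each composition factor.

**The geometric side.** The integral $O_\gamma(F)$ vanishes unless $\gamma$ is conjugate to some $am\in A_TM_t$. In that case (8) gives
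$$O_\gamma(F)=\varphi(a)\,O_m(f_t)\,\frac{\det(1-am|\bar{\mathfrak n})}{\mathcal D(am)}.$$
By Proposition 1(d), we may assume that $m=b\in B$.

To find the sign of the last factor, we check that $\det(b|\mathfrak n)=1$. As $K_M$-modules, $\mathfrak g/\mathfrak k\cong\mathfrak p\oplus\mathfrak a\oplus\mathfrak n$. The determinant of $b$ on $\mathfrak g/\mathfrak k$ is $1$ because $K$ is connected. Its determinant on $\mathfrak p$ is $1$ because it preserves the symplectic form $\langle[Z,\cdot\,],\cdot\,\rangle$, for generic $Z\in\mathfrak b$.

It follows that $\det(1-ab|\bar{\mathfrak n})$ has sign $(-1)^{\dim N}$, while $\det(1-ab|\mathfrak n)>0$. Proposition 1(c) and Lemma 2 now give
$$\operatorname{vol}(\Gamma_\gamma\backslash G_\gamma)\operatorname{tr}\omega(\gamma)\,O_\gamma(F)=(-1)^{\dim N}c_\gamma\,\varphi(a_\gamma).$$
So the trace formula for $F$ is (1), term by term.

**The estimate.** Consider the algebra of functions on $\bar NN\times L^\circ$ generated by the smooth functions of $y$, the entries of $\operatorname{Ad}(l)^{\pm1}$, and the reciprocals of $\det(1-l|\mathfrak n\oplus\bar{\mathfrak n})$ and $\mathcal D(l)$. It is stable under differentiation. Since $\mathcal D\ge(1-e^{-2t})^{2\dim N}$ on $A_TM_t$, each of its elements is bounded by $e^{O(T)}$ on $\operatorname{supp}\beta\times A_TM_t$.

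By (9) and Cramer's rule, left-invariant vector fields on $G$ pull back under $\Psi$ to vector fields with coefficients in this algebra. With Proposition 1(a), this gives
$$\|F\|_{C^d}\le e^{O(T)}\|\varphi\|_{C^d}.$$
Also, $F$ is supported in a ball of radius $O(T)$ about $1$, for a left-invariant Riemannian metric. Such a ball has volume $e^{O(T)}$ and contains $e^{O(T)}$ points of $\Gamma$.

Let $\Delta$ be the nonnegative Laplacian of this metric. Since $d>\dim G$, the operator $(1+\Delta)^{-d/2}$ is of trace class on $L^2(\Gamma\backslash G,\omega)$. Hence
$$\sum_\pi N_{\Gamma,\omega}(\pi)|\operatorname{tr}\pi(F)|\le\|(1+\Delta)^{-d/2}\|_{\rm tr}\,\|(1+\Delta)^{d/2}F\|_{L^1}\le e^{O(T)}\|F\|_{C^d}.$$
Since $\Gamma\backslash G$ is compact, we also have
$$\sum_{[\gamma]}\operatorname{vol}(\Gamma_\gamma\backslash G_\gamma)|O_\gamma(F)|\le\int_{\Gamma\backslash G}\sum_{\gamma\in\Gamma}|F(x^{-1}\gamma x)|\,dx\le e^{O(T)}\sup|F| .$$
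These bounds prove the estimate. ∎

## 6. Proof of the theorem

Take $c$ from Proposition 3 and an integer $s>c+d$. Put $j=d+s$ and $a^\mu=e^{-s(x_1+\dots+x_r)}$. Let $\varphi\in C^{\mu,j}(A^-)$.

**The integrals in (1) converge.** Suppose $N_{\Gamma,\omega}(\pi)>0$. The translates of $\Phi_\pi$ span a finite-dimensional space of analytic functions. So evaluation at $1$ on this space is integration against some $\eta\in C_c^\infty(A^-)$. Thus
$$\Phi_\pi(a)=\int\eta(a'a^{-1})\,\Phi_\pi(a')\,da'.$$
For $a\in A^-$, this translate of $\eta$ is supported in $A_T$ with $T=O(1)+\sum x_i(a)$. Proposition 3 gives $|\Phi_\pi(a)|\le C_\pi e^{c\sum x_i(a)}$. Hence $\varphi\Phi_\pi$ is integrable.

**Summation.** For $T=1,2,\dots$, choose smooth functions $0\le\theta_T\le1$ that equal $1$ on $A_T$, are supported in $A_{T+1}$, and satisfy $\|\theta_T\|_{C^d}\le Ce^{dT}$. Put $\theta_0=0$ and $\varphi_T=(\theta_{T+1}-\theta_T)\varphi$. Then $\varphi=\sum_{T\ge0}\varphi_T$, and $\varphi_T$ is supported in $A_{T+2}$.

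On $A^-\setminus A_T$, every derivative of $\varphi$ of order at most $d$ is bounded by $e^{-sT}\|\varphi\|$. If some $x_i>T$, this follows from the weight $a^\mu$. If some $x_i<e^{-T}$, it follows from Taylor's formula in $x_i$, since all derivatives of order at most $d+s$ vanish on the wall $x_i=0$. Therefore
$$\|\varphi_T\|_{C^d}\le Ce^{(d-s)T}\|\varphi\|.$$

Apply Proposition 3 to each $\varphi_T$ and sum over $T$. The absolute values of all the terms add up to at most
$$C\sum_{T\ge0}e^{(c+d-s)T}\|\varphi\|\le C'\|\varphi\| .$$
We may therefore sum over $T$ first. By dominated convergence this gives (1), together with absolute convergence and continuity. ∎

**Remark.** In [D] the finite sum over $p,q$ is written outside the integral. This is equivalent once $s$ is large. It is known that, for unitary $\pi$, the eigenvalues of $a\in A^-$ on $H_q(\mathfrak n,\pi_K)$ have modulus at most $1$ ([HS, Prop. 2.32 and §4]; see [D3, proof of Prop. 2.2]). So each summand of $\Phi_\pi$ is $O(\det(a|\mathfrak n)^{-1})$, and is integrable against $\varphi$ for an $s$ independent of $\pi$.
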